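\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Data-driven parameter discovery beyond the root-$N$ rate in the defocusing NLS equation with a potential using the periodic PINN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Physics-informed neural networks (PINNs) are widely used to identify the coefficients of nonlinear wave equations, and the best rate proved for them from $N$ noisy samples is $N^{-1/2}$. In this paper, we study the dispersion coefficient of the defocusing nonlinear Schr\"odinger (NLS) equation with a time-dependent potential, periodic boundary conditions, and an initial condition such as the rogue wave, whose slopes at the two ends of the interval differ. We prove that a periodic PINN identifies this coefficient at the rate $N^{-2/3}$, even if the initial condition and the potential are both unknown, and we find the limit law of the error with its exact scale. The same law is attained by an explicit one-dimensional search, and no estimator has a better rate. Moreover, for noise-free data the parameter error of a bounded periodic network is at most a constant times $({\rm loss})^{2/3}$, whereas the sharp bound for the usual network is $({\rm loss})^{1/2}$.
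\end{abstract}

\section{Introduction}

The physics-informed neural networks (PINNs)~\cite{Raissi} fit a network to observations while penalizing the residual of a differential equation. An unknown coefficient can be trained together with the weights, which makes them a common tool for parameter discovery (see, e.g., Refs.~\cite{WY,Esteves,ZT}). Error bounds for the forward problem are available for many models~\cite{MM}, including the NLS equation on the line~\cite{Alejo}. For the inverse problem with $N$ noisy samples, the rate $N^{-1/2}$ was obtained with splines in Ref.~\cite{Xun}, with semiparametric neural network models in Ref.~\cite{Deep}, and recently with debiased PINNs in Ref.~\cite{AM}. To our knowledge, this is the best rate proved for a PINN estimate of a coefficient. It is optimal whenever the solution is differentiable in $L^2$ with respect to that coefficient.

Wang and Yan~\cite{WY} applied the PINN to the defocusing NLS equation
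\be\label{nls}
\left\{\begin{array}{l}
i\psi_t=-\lambda\psi_{xx}+V(x,t)\psi+|\psi|^2\psi,\qquad (x,t)\in Q=[-L,L]\times[0,T],\\[3pt]
\psi(x,0)=\phi_0(x),\qquad \psi\ \mbox{is $2L$-periodic in $x$},
\end{array}\right.
\ee
with $V(x,t)=V_{\rm rw}(x,t+t_0)$ and the rogue wave (RW) initial condition $\phi_0(x)=\psi_{\rm rw}(x,t_0)$, where
\[
V_{\rm rw}=\frac{4(x^2-t^2)-1}{(x^2+t^2+1/4)^2}-2,\qquad
\psi_{\rm rw}=\Big[1-\frac{4(1+2it)}{4(x^2+t^2)+1}\Big]e^{it}.
\]
They generated the data with a Fourier solver for $\lambda=1/2$, $L=2.5\pi$, $t_0=-0.6$, $T=1.2$. From $1800$ points they recovered $\lambda$ with errors of about $1.8\%$ without noise and $0.27\%$ with $1\%$ noise. They left open the theoretical analysis, the choice of the loss, and whether more physical information improves the learning.

We answer these questions for the parameter discovery. The starting point is that the periodic extension of $\phi_0$ has a corner, of size
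\be\label{J}
J=\phi_0'(L)-\phi_0'(-L)=\frac{64L(1+2it_0)e^{it_0}}{(4L^2+4t_0^2+1)^2}\neq0 .
\ee
The corner emits high-frequency waves which never leave the periodic domain, and their phases $\lambda k^2t$ are very sensitive to $\lambda$. As a consequence, the Fisher information for $\lambda$ is infinite. For every sufficiently smooth pair $(\phi_0,V)$ with matching end values and $J\ne0$, we prove the following.
\begin{itemize}
\item[(i)] Without noise, every bounded periodic network satisfies $|\widehat\lambda-\lambda|\le C({\rm loss})^{2/3}$. For the non-periodic networks used in Ref.~\cite{WY} the exponent is $1/2$. Both exponents are sharp (Theorem~\ref{t1}).
\item[(ii)] With Gaussian noise of variance $\sigma^2$ per component, and with $\phi_0$ and $V$ unknown, the periodic PINN satisfies
\be\label{law}
N^{2/3}(\widehat\lambda-\lambda)\ \Rightarrow\ \Big(\frac{\sigma^2}{c_*}\Big)^{2/3}\xi,\qquad
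c_*=\frac{2}{15L}\sqrt{\frac2\pi}\;T^{3/2}|J|^2
\ee
(Theorem~\ref{t2}). Here $\xi$ is the maximum point of $B(u)-|u|^{3/2}/2$, and $B$ is the two-sided fractional Brownian motion with $\E|B(u)-B(u')|^2=|u-u'|^{3/2}$.
\item[(iii)] An explicit estimator, computable in polynomial time, has the same limit law and needs no assumption on the success of training (Theorem~\ref{t3}).
\item[(iv)] No estimator has a better rate, even if $\phi_0$ and $V$ are known (Theorem~\ref{t4}).
\end{itemize}

Several ingredients come from earlier work. The persistence of rough linear waves on a periodic domain is the Talbot effect~\cite{BK}. Erdo\u{g}an and Tzirakis~\cite{ET} proved it for the cubic NLS equation by showing that the nonlinear part of the solution is smoother than the linear part; see Ref.~\cite{EGT} for the gain of a full derivative. Proposition~\ref{p1} is a variant of these results, which allows a potential with a corner and controls the dependence on $\lambda$. The variable $\xi$ is known from the location of a cusp in a signal~\cite{IH,CDK}, and high modes are known to give fast rates for equations driven by noise~\cite{HR}. The new point is that the deterministic inverse problem (\ref{nls}) has this non-regular structure, and that it can be fully exploited without knowing $\phi_0$ or $V$.

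The paper is organized as follows. Section 2 sets up the PINN scheme and isolates the wave emitted by the corner. In Sec.~3, we prove the four theorems on parameter discovery. Section 4 contains the conclusions and the limitations of the results.

\section{The periodic PINN scheme and the structure of the wave field}

We write $\|\cdot\|_x$, $\|\cdot\|_t$ and $\|\cdot\|$ for the $L^2$ norms on $[-L,L]$, $[0,T]$ and $Q$ with respect to the uniform probability measures, and likewise for inner products. Sobolev spaces are periodic in $x$. Fourier indices run over $(\pi/L)\mathbb Z$, and $\la k\ra=(1+k^2)^{1/2}$.

Let $\Lambda\subset(0,\infty)$ be a compact interval with $\lambda$ in its interior, and fix $A>0$. For $m\ge2$, let $\cA_m$ be the set of pairs $q=(\phi,W)$ with $W$ real and
\[
\|\phi\|_{C^m[-L,L]}\le A,\quad \|W\|_{C^m(Q)}\le A,\quad \phi(-L)=\phi(L),\quad W(-L,t)=W(L,t).
\]
Put $J_q=\phi'(L)-\phi'(-L)$, and let $\psi_{\mu,q}$ be the solution of Eq.~(\ref{nls}) with $(\mu,\phi,W)$ in place of $(\lambda,\phi_0,V)$. Throughout,
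\[
q_0=(\phi_0,V)\in\cA_2,\qquad J=J_{q_0}\ne0,\qquad \psi=\psi_{\lambda,q_0}.
\]
The RW data belong to every $\cA_m$ for a suitable $A$. The constants $c,C>0$ never depend on $\mu$, $q$, $N$ or the network.

\subsection{The networks and the residual}

A \emph{free network} is a complex-valued tanh network of any size with input $(x,t)$. A \emph{periodic network} has instead the input $(\cos(\pi x/L),\sin(\pi x/L),t)$, a standard way of imposing periodicity~\cite{DN}. The residual of a function $v$ is
\[
f[v;\mu,W]=iv_t+\mu v_{xx}-\cN(v),\qquad \cN(v)=Wv+|v|^2v .
\]

\begin{lemma}\label{l1}
For $(\mu,q)\in\Lambda\times\cA_2$, the following hold.

(a) The solution exists on $[0,T]$, and $\|\psi_{\mu,q}\|_{H^{5/4}}+\|\partial_t\psi_{\mu,q}\|_{H^{-3/4}}\le C$.

(b) If $v\in C_tH^1_x$ and $\epsilon=\|v(\cdot,0)-\phi\|_{H^1}+\|f[v;\mu,W]\|_{L^2_tH^1_x}\le c$, then $\|v-\psi_{\mu,q}\|_\infty\le C\epsilon$. Moreover, $\|\psi_{\mu,q}-\psi_{\mu,q'}\|_\infty\le C\|q-q'\|_{C^1}$.

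(c) There are periodic networks $v_n\to\psi_{\mu,q}$ in $C_tH^1_x$ with $f[v_n;\mu,W]\to0$ in $L^2_tH^1_x$.
\end{lemma}

\begin{proof}
(a) The Fourier coefficients of $\phi$ and $W(\cdot,t)$ are $O(\la k\ra^{-2})$, so these functions are bounded in the algebra $H^{5/4}$. This gives a unique local solution $v$. Its mass is conserved, and the energy $\int(\mu|v_x|^2+W|v|^2+\frac12|v|^4)dx$ has the derivative $\int W_t|v|^2dx$. Hence $v$ is bounded in $H^1\subset L^\infty$. The estimate $\||v|^2v\|_{H^{5/4}}\le C\|v\|_\infty^2\|v\|_{H^{5/4}}$ and Gronwall's inequality give the first bound, and the equation gives the second.

(b) As long as $\|v-\psi_{\mu,q}\|_{H^1}\le1$, Duhamel's formula and Gronwall's inequality in the algebra $H^1$ bound this norm by $C\epsilon$. For small $\epsilon$ the bound extends to $[0,T]$ by continuity. The last claim follows by taking $v=\psi_{\mu,q'}$ if $\|q-q'\|_{C^1}$ is small, and from (a) otherwise.

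(c) Let $\mathsf S_n$ be the Fourier truncation to $|k|\le n$. The residual of $\mathsf S_n\psi_{\mu,q}$ is $\mathsf S_n\cN(\psi_{\mu,q})-\cN(\mathsf S_n\psi_{\mu,q})$, which tends to zero in $C_tH^1_x$. Approximate its finitely many Fourier coefficients by polynomials in $C^1[0,T]$. The result is a polynomial in the three inputs, and tanh networks approximate polynomials in $C^3$ on compact sets~\cite{Hornik}.
\end{proof}

\subsection{The wave emitted by the corner}

The function $x^2/(4L)-L/12$ has a corner of size one. Its free evolution is
\be\label{K}
K_\mu(x,t)=\sum_{k\ne0}b_ke^{ikx-i\mu k^2t},\qquad b_k=\frac{e^{-ikL}}{2Lk^2}.
\ee
Let $K^M_\mu$ be the part of this sum with $|k|>M$. Its norm $\nu=\|K_\mu^M\|_x$ does not depend on $\mu$ or $t$, and $\nu\asymp M^{-3/2}$ for $M\ge\pi/L$.

\begin{lemma}\label{l2}
Let $\delta=|\mu-\mu'|$.

(a) We have $\|K_\mu-K_{\mu'}\|_x^2=\frac1{3L}\sqrt{2/\pi}\,(\delta t)^{3/2}+O(\delta^2)$, and $\|K^M_\mu-K^M_{\mu'}\|_\infty\le C\delta^{1/2}$ for all $M\ge0$. In particular,
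\be\label{cstar}
|J|^2\|K_\mu-K_{\mu'}\|^2=c_*\delta^{3/2}+O(\delta^2).
\ee

(b) For every $c_1>0$ there is $c_2>0$ such that, if $M\ge\pi/L$ and $\delta M^2\ge c_1$, then $\Gamma=\la K^M_{\mu'},K^M_\mu\ra_x$ satisfies $\|\Gamma\|_t^2\le(1-c_2)\nu^4$.
\end{lemma}

\begin{proof}
(a) Put $\alpha=\delta t$ and $g(y)=4y^{-4}\sin^2(y^2/2)$. The squared norm equals $(4L^2)^{-1}\alpha^2\sum_{k\ne0}g(\sqrt\alpha\,k)$. Since $g$ has bounded variation on $\mathbb R$, the sum is $L(\pi\sqrt\alpha)^{-1}\int g+O(1)$, and $\int_{\mathbb R}g=\frac43\sqrt{2\pi}$. Averaging in $t$ gives Eq.~(\ref{cstar}). The uniform bound follows from $\sum_{k\neq0} k^{-2}\min(1,\delta k^2)\le C\delta^{1/2}$.

(b) With ${\rm sinc}\,y=\sin y/y$, we have
\[
\|\Gamma\|_t^2=\sum_{|k|,|l|>M}|b_k|^2|b_l|^2\,{\rm sinc}\big(\delta T(k^2-l^2)\big).
\]
The pairs with $M<|k|\le2M$ and $3M<|l|\le4M$ carry a fixed fraction of the total weight $\nu^4$. For them $\delta T|k^2-l^2|\ge5c_1T$, so the sinc is bounded away from one.
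\end{proof}

\subsection{The decomposition of the nonlinear field}

Write $\mathcal I g(t)=\int_0^te^{i\mu(t-s)\partial_x^2}g(s)\,ds$. Multiplication by an $H^{5/4}$ function is bounded on $H^{3/4}$, and hence on $H^{-3/4}$. Every Fourier series with bounded coefficients lies in $H^{-3/4}$.

\begin{lemma}\label{l3}
Let $z=\sum_k\beta_k(t)e^{ikx-i\mu k^2t}$ with $|\beta_k|+|\beta_k'|\le\beta$. Suppose that $G$ and $F$ are bounded in $H^{5/4}$, that $G_t$ and $F_t$ are bounded in $H^{-3/4}$, and that $G$ has zero mean in $x$ at every time. Then $\|\mathcal I(Gz+F\bar z)(t)\|_x\le C\beta$.
\end{lemma}

\begin{proof}
Up to a unimodular factor, the $n$th Fourier coefficient is
\[
\sum_l\int_0^t\Big(e^{i\mu l(2n-l)s}G_l\,\beta_{n-l}+e^{i\mu(l^2+(2n-l)^2)s/2}F_l\,\overline{\beta_{l-n}}\Big)ds .
\]
Since $G_0=0$, the only terms with zero frequency are the first one with $l=2n$ and the second one with $l=n=0$. They have $\ell^2$ norm at most $C\beta$.

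In all other terms the frequency has modulus at least $c\la l\ra\la2n-l\ra$, and we integrate by parts in $s$. The boundary terms and the new integrands are bounded by $C\beta\sum_l y_l\la 2n-l\ra^{-1}$, where
\[
y_l=\la l\ra^{-1}\big(|G_l|+|G_l'|+|F_l|+|F_l'|\big)
\]
is evaluated at the relevant time. By assumption $\sum\la l\ra^{1/2}y_l^2\le C$, so H\"older's inequality gives $\|y\|_{\ell^{3/2}}\le C$. Since $\la\cdot\ra^{-1}\in\ell^{6/5}$, Young's inequality $\ell^{3/2}*\ell^{6/5}\subset\ell^2$ finishes the proof.
\end{proof}

\begin{proposition}\label{p1}
For $(\mu,q)\in\Lambda\times\cA_2$, let $W_0(t)$ be the mean of $W$ in $x$, and put
\[
\theta(t)=\int_0^t\big(W_0(s)+2\|\phi\|_x^2\big)ds,\qquad a_q(t)=J_qe^{-i\theta(t)}.
\]
Then $\psi_{\mu,q}=a_qK_\mu+R_{\mu,q}$, where for all $t\in[0,T]$ and $\mu'\in\Lambda$,
\be\label{R}
\|R_{\mu,q}\|_{H^2}\le C,\qquad \|R_{\mu,q}-R_{\mu',q}\|_x\le C|\mu-\mu'| .
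\ee
\end{proposition}

\begin{proof}
Write $v=\psi_{\mu,q}$, $w=a_qK_\mu$ and $R=v-w$. Then $R(\cdot,0)$ has no corner and is bounded in $H^2$, and
\be\label{Req}
iR_t+\mu R_{xx}=\cN(v)-\theta'w .
\ee
Put $G=W+2|v|^2-\theta'$ and $F=v^2$. By Lemma~\ref{l1}(a) and the conservation of mass, they satisfy the assumptions of Lemma~\ref{l3}. Differentiating Eq.~(\ref{Req}) twice, we find that $r=R_{xx}\in C_tH^{-3/4}_x$ solves
\[
ir_t+\mu r_{xx}=(G+\theta')r+F\bar r+\big(Gw_{xx}+F\bar w_{xx}\big)+g_1+g_2(t)\,{\rm Dir}_L .
\]
Here ${\rm Dir}_L$ is the Dirac mass at $x=L$, $W_{xx}$ denotes the classical derivative on $(-L,L)$, and
\[
g_1=W_{xx}v+2W_xv_x+4|v_x|^2v+2v_x^2\bar v,\qquad g_2=-\big(W_x(L,t)-W_x(-L,t)\big)v(L,t).
\]

Each of the three source terms contributes a bounded function in $L^\infty_tL^2_x$ to Duhamel's formula. For the bracket, this is Lemma~\ref{l3} with $\beta_k=-k^2b_ka_q$. For $g_1$, it follows from $v_x\in H^{1/4}\subset L^4$. For the Dirac term, we use
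\[
\sum_k\Big|\int_0^te^{i\mu k^2s}g_2(s)\,ds\Big|^2\le C\|g_2\|_t^2 ,
\]
which is Bessel's inequality applied on boundedly many time intervals of length $2L^2/(\pi\mu)$.

Thus $r=r_0-i\,\mathcal I[(G+\theta')r+F\bar r]$ with $r_0$ bounded in $L^\infty_tL^2_x$. The Neumann series of this Volterra equation converges both in $L^\infty_tL^2_x$ and in $L^\infty_tH^{-3/4}_x$, and the solution is unique in the latter space. Hence $\|r\|_x\le C$, which is the first bound.

For the second bound, let $\delta=|\mu-\mu'|$, $d=a_q(K_{\mu'}-K_\mu)$ and $\rho=R_{\mu',q}-R_{\mu,q}$. We subtract the two equations (\ref{Req}) and expand the cubic term around $v$. Since $d$ and $\rho$ are bounded,
\[
i\rho_t+\mu\rho_{xx}=(\mu-\mu')\partial_x^2R_{\mu',q}+Gd+F\bar d+O(|\rho|+|d|^2),\qquad \rho(\cdot,0)=0 .
\]
Lemma~\ref{l3} applies to $d$ with $\beta_k=a_qb_k(e^{-i(\mu'-\mu)k^2t}-1)$ and $\beta=C\delta$. Lemma~\ref{l2}(a) gives $\||d|^2\|_x\le C\delta^{5/4}$. Therefore $\|\rho(t)\|_x\le C\delta+C\int_0^t\|\rho\|_x\,ds$, and Gronwall's inequality concludes the proof.
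\end{proof}

We abbreviate $a=a_{q_0}$ and $R=R_{\lambda,q_0}$, so that $|a|\equiv|J|$. Interpolating the two bounds (\ref{R}) gives $\|R_{\mu,q}-R_{\mu',q}\|_{H^1}\le C\delta^{1/2}$. Together with Lemma~\ref{l2}(a), this yields
\be\label{mod}
\|\psi_{\mu,q}-\psi_{\mu',q}\|\le C\delta^{3/4},\quad
\|\psi_{\mu,q}-\psi_{\mu',q}\|_\infty\le C\delta^{1/2},\quad
\|\psi_{\mu,q_0}-\psi_{\mu',q_0}\|=\sqrt{c_*}\,\delta^{3/4}+O(\delta).
\ee
A change of the initial condition or of the potential cannot hide a change of $\lambda$, as the next result shows.

\begin{proposition}\label{p2}
For all $(\mu,q)\in\Lambda\times\cA_2$, we have $|\mu-\lambda|\le C\|\psi_{\mu,q}-\psi\|^{4/3}$.
\end{proposition}

\begin{proof}
Let $\delta=|\mu-\lambda|>0$ and $M=M_0+\delta^{-1/2}$, with a large constant $M_0$. At each time, the squared distance from $aK^M_\lambda$ to the complex line spanned by $K^M_\mu$ is $|J|^2(\nu^2-|\Gamma|^2/\nu^2)$, where $\Gamma=\la K^M_\lambda,K^M_\mu\ra_x$. We project onto $|k|>M$ and use Lemma~\ref{l2}(b) and Eq.~(\ref{R}) to obtain
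\[
\|\psi_{\mu,q}-\psi\|\ge\|a_qK^M_\mu-aK^M_\lambda\|-CM^{-2}\ge cM^{-3/2}-CM^{-2}.
\]
For large $M_0$ the right side is at least $cM^{-3/2}/2$, and $M\le C\delta^{-1/2}$ because $\Lambda$ is bounded.
\end{proof}

\section{Data-driven parameter discovery of the dispersion coefficient}

\subsection{The noise-free data}

The integral form of the parameter discovery loss of Ref.~\cite{WY} is
\[
\cL(v,\mu)=\|v-\psi\|^2+\|f[v;\mu,V]\|^2 .
\]
Fix $A_0>\sup_{\mu\in\Lambda}\|\psi_{\mu,q_0}\|_\infty$. Let $\mathcal V_{\rm per}$ and $\mathcal V_{\rm free}$ be the periodic and the free networks with $|v|\le A_0$ on $Q$. No bound on their size or derivatives is imposed.

\begin{theorem}\label{t1}
Uniformly in $\mu\in\Lambda$,
\[
\inf_{v\in\mathcal V_{\rm per}}\cL(v,\mu)\asymp|\mu-\lambda|^{3/2},\qquad
\inf_{v\in\mathcal V_{\rm free}}\cL(v,\mu)\asymp|\mu-\lambda|^{2}.
\]
Thus $|\mu-\lambda|\le C\cL^{2/3}$ for periodic networks and $|\mu-\lambda|\le C\cL^{1/2}$ for free networks, and neither exponent can be increased.
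\end{theorem}

\begin{proof}
\emph{Lower bounds.} Let $\delta=|\mu-\lambda|>0$. The error $e=v-\psi$ satisfies
\[
ie_t+\mu e_{xx}=f[v;\mu,V]+\cN(v)-\cN(\psi)-(\mu-\lambda)\psi_{xx},\qquad|\cN(v)-\cN(\psi)|\le C|e| .
\]
Let $\zeta$ be a test function which vanishes near $t=0,T$. We take it periodic in $x$ if $v$ is periodic, and vanishing near $x=\pm L$ if $v$ is free. Integration by parts gives
\be\label{test}
\delta\,|\la\psi,\zeta_{xx}\ra|\le C\cL^{1/2}\big(\|\zeta\|+\|i\zeta_t+\mu\zeta_{xx}\|\big).
\ee

In the free case, fix one $\zeta$ with $\la\psi,\zeta_{xx}\ra\ne0$. It exists, since otherwise $\psi(\cdot,t)$ would be affine for all $t$, and then $J=0$. This gives $\delta\le C\cL^{1/2}$.

In the periodic case, fix a nonzero $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$, and take
\[
\zeta=\chi(t)a(t)\sum_{0<|k|\le M}e^{ik(x-L)-i\lambda k^2t},\qquad M=M_0+\delta^{-1/2}.
\]
Since $\delta M^2\le C$, both norms on the right of Eq.~(\ref{test}) are $O(M^{1/2})$. By Proposition~\ref{p1}, for large $M_0$,
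\[
|\la\psi,\zeta_{xx}\ra|\ge|\la aK_\lambda,\zeta_{xx}\ra|-\|R_{xx}\|\|\zeta\|\ge cM-CM^{1/2}\ge cM/2 .
\]
Hence $\delta^{3/4}\le\delta M^{1/2}\le C\cL^{1/2}$.

\emph{Upper bounds.} In the periodic case, approximate $\psi_{\mu,q_0}$ by Lemma~\ref{l1}(c) and use Eq.~(\ref{mod}).

In the free case, let $\varrho=\sqrt{\lambda/\mu}$ and extend $\psi$ and $V$ periodically. The dilation $\psi(\varrho x,t)$ has the residual $(V(\varrho x,t)-V(x,t))\psi(\varrho x,t)=O(\delta)$. Since $\psi$ is bounded in $H^1$, we also have
\be\label{dil}
\|\psi(\varrho\,\cdot,\cdot)-\psi\|\le C\delta .
\ee
Now replace $\psi$ by the networks of Lemma~\ref{l1}(c), and approximate their smooth dilations by free networks in $C^2(Q)$. This shows that the infimum is at most $C\delta^2$.
\end{proof}

\subsection{The noisy data and the limit process}

From now on we observe
\be\label{data}
Y_j=\psi(z_j)+\eta_j,\qquad z_j=(x_j,t_j),\qquad j=1,\dots,N .
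\ee
The $z_j$ are uniform on $Q$, the real and imaginary parts of $\eta_j$ are normal with mean zero and variance $\sigma^2>0$, and all these variables are independent. We write $P$ for the law of $(z_j,\eta_j)$ and $P_N$ for the empirical measure. We always relate $\mu$ and $u$ by $\mu=\lambda+uN^{-2/3}$.

We use the following form of Kolmogorov's criterion. Let $X$ be a continuous Hilbert-space-valued process on an interval containing $0$, with $X(0)=0$ and
\be\label{kol}
\E\|X(u)-X(u')\|^2\le b^2|u-u'|^{3/2}.
\ee
Dyadic chaining gives $\E\sup_{|u|\le U}\|X(u)\|\le CbU^{3/4}$, and real-valued families with bounded $b$ are tight on compact sets. Summing over dyadic $U\geq1$, we obtain
\be\label{kol2}
\E\sup_u\frac{\|X(u)\|}{1+|u|}\le Cb .
\ee
Define
\[
d_u=a(K_\mu-K_\lambda),\qquad Z_N(u)=NP_N\big(|d_u|^2-2\Re(\bar d_u\eta)\big).
\]

\begin{lemma}\label{l4}
(a) For $\mu\in\Lambda$ we have $\E Z_N(u)\ge c|u|^{3/2}$, and $Z_N-\E Z_N$ satisfies Eq.~(\ref{kol}) with $b=C$.

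(b) Suppose that $\widetilde Z_N-Z_N\to0$ in probability, uniformly on compact sets, and that $\widehat u_N=O_P(1)$ minimizes $\widetilde Z_N$ up to $o_P(1)$. Then $\widehat u_N\Rightarrow(\sigma^2/c_*)^{2/3}\xi$.
\end{lemma}

\begin{proof}
(a) We have $\E Z_N(u)=N\|d_u\|^2$. The lower bound follows from Eq.~(\ref{cstar}) for small $|\mu-\lambda|$, and otherwise from the continuity and positivity of $\|K_\mu-K_\lambda\|$. Since $d_u$ is bounded, the variance of an increment is at most $CN\|d_u-d_{u'}\|^2\le C|u-u'|^{3/2}$.

(b) For fixed $u,u'$, the sum $\sum_j|d_u-d_{u'}|^2(z_j)$ has mean tending to $c_*|u-u'|^{3/2}$. Its variance is at most $N\|d_u-d_{u'}\|_\infty^2\|d_u-d_{u'}\|^2\to0$. Given the $z_j$, the noise term in $Z_N$ is Gaussian, and its increment has $4\sigma^2$ times this sum as its variance. Together with the tightness from (a), this shows that $Z_N$, and hence $\widetilde Z_N$, converges in law on compact sets to
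\[
Z(u)=c_*|u|^{3/2}-2\sigma\sqrt{c_*}\,B(u).
\]
This process is continuous and tends to infinity. Its minimum point is almost surely unique, because its increments have nonzero variance~\cite[Lemma 2.6]{KP}. The argmax theorem~\cite[Theorem 3.2.2]{VW} shows that $\widehat u_N$ converges in law to this point. By self-similarity, $Z((\sigma^2/c_*)^{2/3}u)$ has the law of the process $-2\sigma^2(B(u)-|u|^{3/2}/2)$.
\end{proof}

\subsection{The PINN with unknown initial condition and potential}

Let $m\ge10$, and let $\cA$ be any subset of $\cA_m$ containing $q_0$. The choice $\cA=\cA_m$ leaves both $\phi_0$ and $V$ unknown, while fixing $W=V$ gives the setting of Ref.~\cite{WY}. For a periodic network $v$ and $(\mu,q)\in\Lambda\times\cA$, we define the loss
\be\label{loss}
\cL_N=\frac1N\sum_{j=1}^N|Y_j-v(z_j)|^2+N^3\Big(\|v(\cdot,0)-\phi\|_{H^1}^2+\|f[v;\mu,W]\|^2_{L^2_tH^1_x}\Big).
\ee
It includes the $x$-derivative of the residual, as in the gradient-enhanced PINN~\cite{gPINN}.

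\begin{theorem}\label{t2}
Let $(\widehat\psi,\widehat\lambda,\widehat q)$ be any estimator whose loss (\ref{loss}) is within $N^{-2}$ of the infimum. Then $\widehat\lambda$ obeys the limit law (\ref{law}), and $\|\widehat\psi-\psi\|=O_P(N^{-(m-1)/(2m)})$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to least squares.} Let $\ell_{\mu,q}=|Y-\psi_{\mu,q}(z)|^2$. By Lemma~\ref{l1}(c), $\inf\cL_N\le\inf P_N\ell_{\mu,q}=O_P(1)$. So the bracket in Eq.~(\ref{loss}) is $O_P(N^{-3})$ at the estimator. Lemma~\ref{l1}(b) then gives
\be\label{ls}
\|\widehat\psi-\psi_{\widehat\lambda,\widehat q}\|_\infty=O_P(N^{-3/2}),\qquad
P_N\ell_{\widehat\lambda,\widehat q}\le\inf_{\Lambda\times\cA}P_N\ell_{\mu,q}+O_P(N^{-3/2}).
\ee

\emph{Step 2: a maximal inequality.} Put $\gamma=2/(m-1)$. Consider a class of functions with $|g(z,\eta)|\le(1+|\eta|)g^\circ(z)$, where $g^\circ$ may depend on $g$ and satisfies $\|g^\circ\|\le r$, $\|g^\circ\|_\infty\le s$, with $r\le s\le C$. Suppose that its $\epsilon$-entropy in the norm $\sup|g|/(1+|\eta|)$ is at most $C\epsilon^{-\gamma}$. Then
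\be\label{max}
\E\sup_g|(P_N-P)g|\le C\big(N^{-1/2}r^{1-\gamma/2}+N^{-1}s\,r^{-\gamma}\big).
\ee
Indeed, by Ref.~\cite[Lemma 3.4.3]{VW}, a class of radius $r'$ in the Bernstein norm $(2P(e^{|g|}-1-|g|))^{1/2}$ satisfies
\[
\E\sup\sqrt N\,|(P_N-P)g|\le CI\Big(1+\frac{I}{r'^2\sqrt N}\Big),\qquad I=\int_0^{r'}\sqrt{1+\log N_{[\,]}(\epsilon)}\,d\epsilon ,
\]
where $N_{[\,]}$ is the bracketing number in that norm. For the functions $g/s$, the independence of $z$ and $\eta$ gives $r'=Cr/s$ and $I\le Cr^{1-\gamma/2}/s$, which proves Eq.~(\ref{max}).

The entropy condition holds for both classes used below. Their members are Lipschitz in $q\in C^1$ and H\"older in $\mu$, by Lemma~\ref{l1}(b) and Eq.~(\ref{mod}). The Kolmogorov--Tikhomirov bound for the $C^1$-entropy of $\cA_m$ is $C\epsilon^{-2/(m-1)}$.

\emph{Step 3: the error of the field.} We have $P(\ell_{\mu,q}-\ell_{\lambda,q_0})=\|\psi_{\mu,q}-\psi\|^2$ and $|\ell_{\mu,q}-\ell_{\lambda,q_0}|\le C(1+|\eta|)|\psi_{\mu,q}-\psi|$. Apply Eqs.~(\ref{ls}) and (\ref{max}) and Markov's inequality on the dyadic shells $\|\psi_{\mu,q}-\psi\|\asymp r$. For $H\ge1$, the probability that $\|\psi_{\widehat\lambda,\widehat q}-\psi\|>HN^{-1/(2+\gamma)}$ is at most
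\[
o(1)+C\sum_{r=2^iHN^{-1/(2+\gamma)},\ i\ge0}\big(N^{-1/2}r^{-1-\gamma/2}+N^{-1}r^{-2-\gamma}\big)\le o(1)+C/H .
\]
Since $1/(2+\gamma)=(m-1)/(2m)$, this proves the claim on $\widehat\psi$.

From now on we take $m=10$, $\gamma=2/9$ and $\varepsilon=N^{-9/20}\log N$. By Proposition~\ref{p2} and Eq.~(\ref{mod}), with probability tending to one $(\widehat\lambda,\widehat q)$ lies in
\[
\mathcal S=\big\{(\mu,q):\ |\mu-\lambda|\le C\varepsilon^{4/3},\ \|\psi_{\lambda,q}-\psi\|\le C\varepsilon\big\}.
\]

\emph{Step 4: the effect of the unknown functions.} For $(\mu,q)\in\mathcal S$, put $E=\psi_{\lambda,q}-\psi$ and $D=\psi_{\mu,q}-\psi_{\lambda,q}$. By Proposition~\ref{p1}, $E$ is the sum of $(a_q-a)K_\lambda$ and a function bounded in $H^2$. Take $M=\varepsilon^{-1/2}$. Projection onto $|k|>M$ gives $\nu\|a_q-a\|_t\le C(\varepsilon+M^{-2})$, that is,
\[
\|a_q-a\|_t\le C\varepsilon^{1/4}.
\]
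Splitting the Fourier series of $E$ at the same $M$, we get
\be\label{l1E}
\Big\|\sum_k|E_k|\Big\|_t\le C\big(M^{1/2}\varepsilon+\varepsilon^{1/4}M^{-1}+M^{-3/2}\big)\le C\varepsilon^{3/4}.
\ee

Let $\delta=UN^{-2/3}$ with dyadic $U\ge1$ and $\delta\le C\varepsilon^{4/3}$, and let $|u|\le U$. By Proposition~\ref{p1}, $D=a_q(K_\mu-K_\lambda)+\rho$ with $\|\rho\|\le C\delta$. The Fourier coefficients of the first term are $O(\delta)$, so Eq.~(\ref{l1E}) gives
\[
|\la D,E\ra|\le C\delta\varepsilon^{3/4}.
\]
Moreover, $\varepsilon^3\le\delta\le C\varepsilon^{4/3}$ for large $N$. Hence
\[
\|D-d_u\|+\|DE\|\le C\big(\varepsilon^{1/4}\delta^{3/4}+\delta+\delta^{1/2}\varepsilon\big)\le C\varepsilon^{1/4}\delta^{3/4}=:r,
\]
and $D-d_u$ and $DE$ are uniformly $O(\delta^{1/2})$.

Now $NP_N(\ell_{\mu,q}-\ell_{\lambda,q})-Z_N(u)=NP_Ng$, where
\[
g=|D|^2-|d_u|^2-2\Re\big(\overline{(D-d_u)}\,\eta\big)+2\Re(\bar DE).
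\]
The above bounds, together with Eq.~(\ref{max}) for $s=C\delta^{1/2}$ and the inequality $r\ge c\delta$, give
\begin{align*}
N|Pg|&\le CN\big(\delta^{3/4}r+\delta\varepsilon^{3/4}\big)\le C\big(\varepsilon^{1/4}U^{3/2}+N^{1/3}\varepsilon^{3/4}U\big),\\
\E\sup N|(P_N-P)g|&\le C\big(N^{1/18}\varepsilon^{2/9}U^{2/3}+N^{-5/27}U^{5/18}\big).
\end{align*}
Since $\frac13<\frac{27}{80}$ and $\frac1{18}<\frac1{10}$, both right sides are $O(N^{-c}U^{3/2})$. There are $O(\log N)$ values of $U$, so
\be\label{unif}
\sup_{\mathcal S}\frac{|NP_N(\ell_{\mu,q}-\ell_{\lambda,q})-Z_N(u)|}{1+|u|^{3/2}}\to0\quad\mbox{in probability}.
\ee

\emph{Step 5: conclusion.} By Eq.~(\ref{ls}), $\widehat u=N^{2/3}(\widehat\lambda-\lambda)$ minimizes $\widetilde Z_N(u)=NP_N(\ell_{\mu,\widehat q}-\ell_{\lambda,\widehat q})$ up to $o_P(1)$. As $\widetilde Z_N(0)=0$, Eqs.~(\ref{unif}) and (\ref{kol2}) and Lemma~\ref{l4}(a) give
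\[
(c-o_P(1))|\widehat u|^{3/2}\le O_P(1)(1+|\widehat u|).
\]
Hence $\widehat u=O_P(1)$. The range of $u$ in $\mathcal S$ exhausts $\mathbb R$, so Lemma~\ref{l4}(b) applies.
\end{proof}

\subsection{An explicit estimator with the same limit law}

Theorem~\ref{t2} assumes that training nearly reaches the infimum. We now give an estimator of periodogram type which needs no such assumption, uses neither $\phi_0$ nor $V$, and requires only $q_0\in\cA_2$. Put
\[
h=\log N,\qquad M=N^{1/3}/h,\qquad p=\lceil h^{2/3}\rceil .
\]

First set aside $n=\lfloor N/h\rfloor$ samples. This does not affect any limit, and we keep writing $N$ for the number of the others. Average the reserved samples over the cells of a uniform $\lceil n^{1/4}\rceil\times\lceil n^{1/4}\rceil$ partition of $Q$, using zero for an empty cell. Let $\psi^\circ$ be the Fej\'er mean in $x$ of the resulting function, with the modes $|k|\le M$. Each cell contains about $n^{1/2}$ samples, $\psi$ is continuous, and the Fej\'er mean is a contraction in $L^\infty$. Therefore $\|\psi^\circ-\psi\|_\infty\to0$ in probability. A PINN with this property, trained on the reserved samples, could replace the cell averages.

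Next divide $[0,T]$ into equal intervals $I_1,\dots,I_p$, and define the step function
\be\label{Phi}
\Phi(\mu)(t)=\frac pN\sum_{j:\ t_j\in I_l}\big(Y_j-\psi^\circ(z_j)\big)\overline{K^M_\mu(z_j)},\qquad t\in I_l .
\ee
Let $\widetilde\lambda$ maximize $\|\Phi(\mu)\|_t^2$ over $\Lambda$, up to an error $O_P(N^{-3})$. By Lemma~\ref{l2}(a), it is enough to search a grid of mesh $N^{-8}$ and to truncate the series (\ref{K}) at $|k|\le N^4$. So the cost is polynomial in $N$.

\begin{theorem}\label{t3}
If $q_0\in\cA_2$ and $J\ne0$, then $\widetilde\lambda$ obeys the limit law (\ref{law}).
\end{theorem}

\begin{proof}
We condition on $\psi^\circ$, which we may assume to be bounded and to converge uniformly to $\psi$. Let $\Pi$ be the orthogonal projection in $L^2_t$ which averages over the intervals $I_l$, and put
\[
\Gamma_\mu=\la K^M_\lambda,K^M_\mu\ra_x=\sum_{|k|>M}|b_k|^2e^{i(\mu-\lambda)k^2t}.
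\]
Note that $\nu^2\asymp h^3/N$. Since $\psi^\circ$ is orthogonal to $K_\mu^M$ at every time, Proposition~\ref{p1} gives
\be\label{dec}
\Phi(\mu)=\Pi(a\Gamma_\mu)+\Pi\la R,K^M_\mu\ra_x+\Xi(\mu),
\ee
where $\Xi(\mu)$ has mean zero. The part of $R$ with $|k|>M$ has norm $O(M^{-2})$. By independence,
\be\label{var}
\E\|\Xi(\mu)\|_t^2\le\frac{Cp\nu^2}N,\qquad \E\|\Xi(\mu)-\Xi(\mu')\|_t^2\le\frac{Cp}N|\mu-\mu'|^{3/2}.
\ee

\emph{Step 1: localization.} On each $I_l$, $\Xi(\mu)$ is an average of $N$ independent centered variables with variance $O(p\nu^2)$ and subexponential scale $O(p/M)$. We apply Bernstein's inequality on a grid of mesh $N^{-8}$ and pass to all $\mu$ by Lemma~\ref{l2}(a). This gives
\[
\sup_\mu\|\Xi(\mu)\|_t=O_P\Big(\nu\sqrt{ph/N}+\frac{ph}{MN}\Big)=o_P(\nu^2).
\]
The second term of Eq.~(\ref{dec}) is $O(\nu M^{-2})=o(\nu^2)$. Hence $\|\Phi(\lambda)\|_t=(|J|+o_P(1))\nu^2$. On the other hand, Lemma~\ref{l2}(b) gives $\|\Phi(\mu)\|_t\le(\sqrt{1-c_2}\,|J|+o_P(1))\nu^2$ uniformly for $|\mu-\lambda|M^2=|u|/h^2\ge c_1$. Thus, for every fixed $c_1>0$, the variable $\widetilde u=N^{2/3}(\widetilde\lambda-\lambda)$ satisfies $|\widetilde u|\le c_1h^2$ with probability tending to one. We work in this range below, with $c_1\le1$.

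\emph{Step 2: expansion.} Let $\Psi=\Phi(\mu)-\Phi(\lambda)$. The variable $\widetilde u$ minimizes, up to $o_P(1)$,
\[
\widetilde Z_N(u)=-\frac N{\nu^2}\big(\|\Phi(\mu)\|_t^2-\|\Phi(\lambda)\|_t^2\big)=-\frac N{\nu^2}\big(2\Re\la\Phi(\lambda),\Psi\ra_t+\|\Psi\|_t^2\big).
\]
Directly from the Fourier series,
\be\label{gam}
|\Gamma_\mu-\nu^2|+|\partial_t\Gamma_\mu|\le\frac{Ch|u|}N,\qquad |\la R,K^M_\mu-K^M_\lambda\ra_x|\le Ch^2N^{-7/6}|u|^{3/4}.
\ee
Equations (\ref{dec})--(\ref{gam}) and (\ref{kol2}) give, uniformly in $u$,
\[
\|\Phi(\lambda)-\nu^2\Pi a\|_t=O_P\big(\nu\sqrt{p/N}\big),\qquad
\|\Psi\|_t\le\frac{Ch|u|}N+O_P\Big(\frac{\sqrt p}N\Big)(1+|u|).
\]
It follows that
\[
\big|\widetilde Z_N(u)+2N\Re\la\Pi a,\Psi\ra_t\big|\le\frac{Cu^2}h+O_P\Big(\frac p{h^3}\Big)(1+|u|)^2+O_P\Big(\sqrt{\frac ph}\Big)(1+|u|).
\]
Since $|u|\le h^2$, the last two terms are $o_P(1)(1+|u|^{3/2})$.

We now insert the three terms of Eq.~(\ref{dec}) into $-2N\Re\la\Pi a,\Psi\ra_t$. The second term contributes $o(1)|u|^{3/4}$, by Eq.~(\ref{gam}). In the first term we replace $\Pi a$ by $a$. Since $\Pi$ is an orthogonal projection and both factors are Lipschitz in $t$, the error is
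\[
2N\big|\big\la(1-\Pi)a,\ (1-\Pi)[a(\Gamma_\mu-\nu^2)]\big\ra_t\big|\le Ch|u|/p^2=o(1)|u| .
\]
What remains of the first term is
\[
-2N\Re\la a,a(\Gamma_\mu-\nu^2)\ra_t=N|J|^2\|K^M_\mu-K^M_\lambda\|^2=\E Z_N(u)+O(u^2/h),
\]
because the modes $|k|\le M$ contribute $O(N|\mu-\lambda|^2M)$ to $\E Z_N(u)$. The third term gives
\[
X_N(u)=-2N(P_N-P)\Re\Big[(Y-\psi^\circ)\,\overline{(\Pi a)(K^M_\mu-K^M_\lambda)}\Big].
\]
Altogether,
\be\label{exp}
\big|\widetilde Z_N(u)-\E Z_N(u)-X_N(u)\big|\le Cu^2/h+o_P(1)(1+|u|^{3/2}).
\ee

\emph{Step 3: conclusion.} The process $X_N$ satisfies Eq.~(\ref{kol}) with $b=C$. For fixed $u$, the variance of $X_N(u)-(Z_N(u)-\E Z_N(u))$ is at most
\[
C\big(\|\psi^\circ-\psi\|_\infty^2+p^{-2}+\|d_u\|_\infty^2\big)|u|^{3/2}+Cu^2/h\to0 .
\]
By tightness and Eq.~(\ref{exp}), $\widetilde Z_N-Z_N\to0$ in probability, uniformly on compact sets.

Finally, $Cu^2/h\le C\sqrt{c_1}\,|u|^{3/2}$, with $C$ independent of $c_1$. We choose $c_1$ so small that this is at most half of the lower bound in Lemma~\ref{l4}(a). Then $\widetilde Z_N(\widetilde u)\le o_P(1)$ and Eq.~(\ref{kol2}) give $\widetilde u=O_P(1)$, and Lemma~\ref{l4}(b) applies.
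\end{proof}

\subsection{The optimality of the rate}

The constants in the proofs of Theorems~\ref{t2} and \ref{t3} are uniform in the true coefficient. Both theorems therefore also hold along any sequence of true values $\lambda_N\to\lambda$. The following lower bound matches them.

\begin{theorem}\label{t4}
(a) Let $\lambda_N=\lambda+(\sigma^2/(c_*N))^{2/3}$, and let $\mathbb P_\mu$ be the law of the data (\ref{data}) generated by $\psi_{\mu,q_0}$. Every estimator $\check\lambda$, even one which uses $q_0$, satisfies
\[
\liminf_{N\to\infty}\ \max_{\mu\in\{\lambda,\lambda_N\}}\mathbb P_\mu\Big(|\check\lambda-\mu|\ge\tfrac12(\lambda_N-\lambda)\Big)\ge\frac14 .
\]
(b) Suppose that $q_0$ is unknown and that solutions on $Q$ which are not periodic are also admitted. Then the same inequality holds with $\lambda_N=\lambda+cN^{-1/2}$, for a suitable solution with coefficient $\lambda_N$.
\end{theorem}

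\begin{proof}
For two fields $\psi$ and $\psi'$, the Kullback--Leibler divergence between the laws of the data is $N\|\psi-\psi'\|^2/(2\sigma^2)$. In case (a) it tends to $1/2$, by Eq.~(\ref{mod}). By Pinsker's inequality, the total variation distance is then at most $1/2+o(1)$. So the two error probabilities add up to at least $1/2-o(1)$.

In case (b), take $\psi'=\psi(\varrho x,t)$ with $\varrho=\sqrt{\lambda/\lambda_N}<1$. It solves the equation on $Q$ with the coefficient $\lambda_N$, the potential $V(\varrho x,t)$ and the initial value $\phi_0(\varrho x)$, which obey the same derivative bounds. By Eq.~(\ref{dil}), the divergence is at most $1/2$ for small $c$.
\end{proof}

\section{Conclusions and discussions}

We have shown that the dispersion coefficient of the periodic defocusing NLS equation with the RW initial condition can be identified at the optimal rate $N^{-2/3}$. The limit law is the same whether or not the initial condition and the potential are known. The gain over $N^{-1/2}$ comes from one piece of physical information, the periodicity, which the parameter discovery loss of Ref.~\cite{WY} does not use. Theorems~\ref{t1} and \ref{t4}(b) show that it is lost without this information.

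The results apply to any even smooth profile with $\phi_0'(L)\ne0$, such as the three-hyperbolic-secant profile of Ref.~\cite{WY}. The sign of the cubic term enters only in the phase $\theta$ and in the $H^1$ bound of Lemma~\ref{l1}, which for the opposite sign follows from the Gagliardo--Nirenberg inequality. Hence they also cover the focusing problem of Ref.~\cite{Raissi}, with $\phi_0=2\,{\rm sech}\,x$ on $[-5,5]$.

The results also have limitations. They concern the continuous problem (\ref{nls}), whereas a simulation with a fixed number of Fourier modes resolves the corner only down to its grid scale. The gain is asymptotic, and it sets in late when the corner is weak. For $t_0=-0.6$ and $T=1.2$, Eqs.~(\ref{J}) and (\ref{law}) give $c_*\approx0.8$ for $L=1$, but only $c_*\approx3\times10^{-6}$ for $L=2.5\pi$. We therefore do not claim a smaller error for the particular $1800$-point experiment of Ref.~\cite{WY}, and no numerical experiment is reported here. Theorems~\ref{t1} and \ref{t2} use exact integrals of the residual, and only Theorem~\ref{t3} is fully discrete.

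Several questions remain: i) whether gradient training attains the accuracy required in Theorem~\ref{t2}; ii) what the best constant in the $N^{-2/3}$ rate is; and iii) what rates are produced by a jump in the initial condition or by higher-order dispersion.

\end{document}
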